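\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem*{Hyp}{Hypotheses}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Que}{Question}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\restrict}{\mathop{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\title{Geodesic diameter without boundary curvature.\\
An optimal logarithmic bound for varifolds and Plateau problems}
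\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menne and Scharrer bounded the geodesic diameter of an indecomposable $m$
dimensional varifold by integrals of its mean curvature and of the mean
curvature of its boundary. For $m\ge3$, we replace the boundary integral by
$D\sqrt{\log(e+A/D)}$. Here $D$ is the sum of the geodesic diameters of the
boundary components and $A$ is the sum of the $(m-1)$-th roots of their
measures. The new term is dominated by the old one and requires no curvature
hypothesis on the boundary. The logarithmic factor is optimal, already for
embedded minimal hypersurfaces with connected boundary. This answers a question
of Menne and Scharrer in the negative and determines the necessary correction.
For Reifenberg's Plateau problem, we remove the reach of the boundary and the
ambient dimension from their estimate.
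\end{abstract}

\paragraph{MSC-classes 2020} 53A07 (Primary); 49Q05, 49Q15, 53A10 (Secondary).

\paragraph{Keywords} geodesic diameter $\cdot$ varifold $\cdot$
Sobolev-Poincar\'e inequality $\cdot$ Plateau problem $\cdot$ geodesic net
$\cdot$ saddle tower.

\section{Introduction}

In this introduction, \emph{$m$ and $n$ are integers with $2\le m\le n$, and
$\Gamma$ denotes positive finite numbers depending on $m$ alone}.

\begin{Def}
The \emph{geodesic distance} of two points of a closed set $X\subset\R^n$ is the
infimum of the lengths of the paths joining them in $X$. The \emph{geodesic
diameter} of $X$ is its diameter for this distance.
\end{Def}

For a compact connected $m$ dimensional submanifold $M$ of $\R^n$ with geodesic
diameter $d$, the main theorem of U.~Menne and C.~Scharrer \cite[7.4]{MS} reads
\begin{equation}\label{old}
d\le\Gamma\Big(\int_M|\mathbf h(M,\cdot)|^{m-1}\ud\HH^m
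+\int_{\partial M}|\mathbf h(\partial M,\cdot)|^{m-2}\ud\HH^{m-1}\Big),
\end{equation}
and they prove it for varifolds. We show that the curvature of the boundary is
not needed. Its diameter and, only through a logarithm, its measure suffice.

\subsection{Plateau problems}

\begin{Thm}[see \ref{pf:plateau}]\label{A}
Suppose $B$ is a nonempty compact connected $m-1$ dimensional submanifold of
class $2$ of $\R^n$ with geodesic diameter $D$. Suppose that either
\begin{enumerate}
\item $X=\spt\|S\|$, where the integral current $S$ has least mass for its
boundary and $\|\partial S\|=\HH^{m-1}\restrict B$, or
\item $X=\spt(\HH^m\restrict E)$, where $E$ has least $\HH^m$ measure among the
compact sets spanning a given subgroup of the $(m-1)$-th \v Cech homology group
of $B$ with coefficients in a commutative group.
\end{enumerate}

Then the geodesic diameter $d$ of $X$ satisfies
\[
d\le\Gamma D\sqrt{\log\big(e+\HH^{m-1}(B)/D^{m-1}\big)}.
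\]
In particular, $d\le\Gamma\int_B|\mathbf h(B,\cdot)|^{m-2}\ud\HH^{m-1}$, where
$0^0=1$.
\end{Thm}

In the first case, the last inequality is the bound of \cite[8.4]{MS}. In the
second case, the bound of \cite[8.22]{MS} contains the further factor
$\operatorname{reach}(B)^{-m}\HH^{m-1}(B)^{m/(m-1)}$, and its constant depends
on $n$.

\subsection{The general results for varifolds}

We describe the boundary by countably many measures, which play the role of its
components.

\begin{Hyp}[Density and boundary]
Suppose $m\ge3$, $V$ is an $m$ dimensional varifold in $\R^n$,
$\|V\|(\R^n)<\infty$, $\|\delta V\|$ is a Radon measure,
$\Theta^m(\|V\|,x)\ge1$ for $\|V\|$ almost all $x$, and
$\beta_1,\beta_2,\ldots$ are Radon measures over $\R^n$ such that
\[
\|\delta V\|\le\|V\|\restrict|\mathbf h(V,\cdot)|+\sum_i\beta_i,\qquad
A=\sum_i\beta_i(\R^n)^{1/(m-1)}<\infty .
\]
\end{Hyp}

\begin{Thm}[Sobolev-Poincar\'e inequality, see \ref{pf:SP}]\label{B}
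Suppose the Hypotheses hold, $f\in\mathscr D(\R^n,\R)$, $|\nabla f|\le1$ on
$\spt\|V\|$, $0<D<\infty$, and
\[
\sum_i\max\{\diam\spt\beta_i,\ \diam f[\spt\beta_i]\}\le D .
\]

Then there is an open set $Y\subset\R$ with $f(x)\in Y$ for $\|V\|$ almost all
$x$ and
\[
\mathscr L^1(Y)\le\Gamma\Big(\int|\mathbf h(V,\cdot)|^{m-1}\ud\|V\|
+D\sqrt{\log(e+A/D)}\Big).
\]
\end{Thm}

This leads to our main result. Its connectedness hypothesis is that of
\cite{MS} and is recalled in Section \ref{sec:notation}.

\begin{Thm}[Geodesic diameter, see \ref{pf:diam}]\label{C}
Suppose the Hypotheses hold, $V$ is indecomposable of type $\mathscr D(\R^n,\R)$,
$\sigma$ is the geodesic distance on $\spt\|V\|$, $0<D<\infty$,
\[
\spt\beta_i\subset\spt\|V\|\quad\text{for all $i$},\qquad
\sum_i\diam_\sigma\spt\beta_i\le D .
\]

Then the geodesic diameter $d$ of $\spt\|V\|$ satisfies
\[
d\le\Gamma\Big(\int|\mathbf h(V,\cdot)|^{m-1}\ud\|V\|
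+D\sqrt{\log(e+A/D)}\Big).
\]
\end{Thm}

The last summand is at most $D+A$, and both $D$ and $A$ are controlled by the
boundary integral in \eqref{old}. For $m\ge3$, Theorem \ref{C} therefore implies
\cite[7.4]{MS} whenever the boundary varifold there is supported in
$\spt\|V\|$, see \ref{rem:old}. This proviso cannot be dropped, see
\ref{rem:support}.

\begin{Cor}[Immersions, see \ref{pf:imm}]
Suppose $m\ge3$, $M$ is a compact connected $m$ dimensional manifold whose
boundary has the components $B_1,\ldots,B_N$ with $N\ge1$, and $F:M\to\R^n$ is
an immersion of class $2$. For the induced metric, let
\[
D=\sum_i\diam B_i,\qquad A=\sum_i\HH^{m-1}(B_i)^{1/(m-1)},
\]
where $\diam B_i$ may be computed either within $M$ or within $B_i$.

Then
$\diam M\le\Gamma\big(\int_M|\mathbf h(F,\cdot)|^{m-1}\ud\HH^m
+D\sqrt{\log(e+A/D)}\big)$.
\end{Cor}

Question 3 of \cite{MS} asks whether the boundary integral in \eqref{old} may be
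replaced by $D$ alone, with the diameters computed within the $B_i$. It is posed
there as open even for minimal embeddings. The answer is negative, and the loss
in the Corollary is exactly the necessary one.

\begin{Thm}[Optimality, see \ref{pf:example}]\label{D}
Suppose $m\ge3$ and $1\le L<\infty$.

Then there is a compact connected smooth embedded minimal hypersurface $M$ of
$\R^{m+1}$ with geodesic diameter at least $L$ such that $\partial M$ is
connected, has geodesic diameter $1$, and satisfies
$\HH^{m-1}(\partial M)\le\exp(\Gamma L^2)$.
\end{Thm}

Thus, whenever $3\le m<n$, no nondecreasing function of order $o(\sqrt{\log t})$
as $t\to\infty$ can replace $\sqrt{\log(e+t)}$ in Theorem \ref{C} or in the
Corollary. We do not determine the best number $\Gamma$, and we leave open the
following refinement for disconnected boundaries.

\begin{Que}
May $D\sqrt{\log(e+A/D)}$ be replaced by the sum of the same expressions formed
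for the individual boundary components?
\end{Que}

\subsection{Earlier work, the difficulties, and the methods}

Without boundary, \eqref{old} is due to P.~Topping \cite{Top08}. Other estimates
for submanifolds with boundary are given in \cite{Pae,Miu22,CM}. For the
extrinsic diameter of surfaces in $\R^3$, the best constants were recently found
by Topping \cite{Top26} and T.~Miura \cite{Miu26}.

\subsubsection{The upper bound}

From \cite{MS} we take the reduction of the geodesic diameter to oscillations of
smooth functions $f$, and the use of a covering argument in the range of $f$.
The square root of the logarithm reflects Gaussian volume growth. The role of
such growth in stochastic completeness and in the weak maximum principle on
complete manifolds is well known, see \cite{Gri,PRS}, and it motivates our
exponential weights. For a stationary varifold with one boundary piece, a single
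test vector field suffices, see \ref{thm:special}.

In general, the mean curvature has subcritical summability and the boundary
pieces occur at all scales. We place a charge on each piece and use the classical
fact that $|x|^{-1}$ is superharmonic on every $m$ plane if $m\ge3$. For $m=3$,
this superharmonicity is not strict, a defect repaired in \ref{lem:potential}.
Averaging the potentials over all scales yields a weight which suppresses the
boundary and still satisfies a Caccioppoli inequality.

\subsubsection{The examples}

Bounded minimal surfaces with large intrinsic radius go back to
N.~Nadirashvili \cite{Nad}. Very recently, complete bounded examples were
obtained that are embedded in $\R^3$, see \cite{Tori}, or immersed in
$\R^{m+1}$, see \cite{Cal}. Theorem \ref{D} requires in addition the optimal bound
on the measure and a boundary of bounded diameter. We use Nadirashvili's
principle that a step of length $\epsilon$ tangential to a sphere increases the
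radius only by about $\epsilon^2$. We realise it by a branching geodesic net in an
orbit space, which we desingularise by saddle towers. Gluing of this kind is due
to M.~Traizet \cite{Tra} and N.~Kapouleas \cite{Kap}; for nets in flat space,
including the work of R.~Younes, see \cite{CT}. We prove the version needed here.

\section{Notation}\label{sec:notation}

\paragraph{Basic notation} Varifold notation is that of \cite{All,MS}. The letter
$C$ denotes varying positive numbers depending only on $m$. We identify an $m$
plane $S$ with the orthogonal projection onto it. We write $\nabla$ for the
gradient in $\R^n$, $\Div_S$ for the divergence along $S$, and
$\Delta_S=\Div_S\nabla$. The unit point mass at $z$ is $\boldsymbol\delta_z$.

A varifold $V$ with $\|\delta V\|$ a Radon measure is \emph{indecomposable of
type} $\mathscr D(\R^n,\R)$ if the following holds for each
$f\in\mathscr D(\R^n,\R)$. The numbers $b$ for which $E=\{f>b\}$ and its
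complement have positive $\|V\|$ measure, and
$\delta(V\restrict E\times\mathbf G(n,m))=(\delta V)\restrict E$, form an
$\mathscr L^1$ null set.

\paragraph{Results employed} Suppose $V$ is an $m$ dimensional varifold in an open
set, $m\ge2$, $\|\delta V\|$ is a Radon measure, and $\Theta^m(\|V\|,\cdot)\ge1$
almost everywhere. Then $V$ is rectifiable \cite[5.5]{All}, and
\begin{equation}\label{sob}
\Big(\int\varphi^{m/(m-1)}\ud\|V\|\Big)^{1-1/m}
\le C\Big(\int|\nabla\varphi|\ud\|V\|+\int\varphi\ud\|\delta V\|\Big)
\end{equation}
for nonnegative $\varphi$ of class $1$ with compact support, see
\cite[\S7]{All} and \cite[10.1]{Men}. If $\|V\|$ and $\|\delta V\|$ are finite
measures over $\R^n$, then \eqref{sob} and the first variation formula extend,
by cutting off, to bounded test functions with bounded derivative.

By \cite[7.3]{MS}, the geodesic diameter of a closed set $X\subset\R^n$ equals
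\begin{equation}\label{char}
\sup\{\diam f[X]:0\le f\in\mathscr D(\R^n,\R),\ |\nabla f|\le1\text{ on }X\}.
\end{equation}
The facts on saddle towers that we use are stated in \ref{towers}.

\section{The special case of stationary varifolds and one boundary piece}

This short section exhibits the origin of the logarithm. Its result assumes
nothing about the first variation at the boundary and suffices for Theorem
\ref{A}.

\begin{theorem}\label{thm:special}
Suppose $2\le m\le n$, $B\subset\R^n$ is compact and nonempty, $V$ is a
stationary $m$ dimensional varifold in $\R^n\setminus B$ of finite mass $M$,
$\Theta^m(\|V\|,\cdot)\ge1$ almost everywhere, $X=B\cup\spt\|V\|$, $0<D<\infty$,
and any two points of $B$ have geodesic distance at most $D$ in $X$.

Then the geodesic diameter of $X$ is at most $CD\sqrt{\log(e+M/D^m)}$.
\end{theorem}

\begin{proof}
The set $X$ is compact by the monotonicity formula. It lies in the convex hull of
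$B$ by \cite[19.2]{Sim}, so $\diam X\le D$. Let $f$ be as in \eqref{char}; then
$\diam f[B]\le D$. As the argument also applies to $-f$, it suffices to bound
$R=\inf f[B]-f(a)$ for $a\in X$. Translating and subtracting a constant, we
assume $a=0$, $f(a)=0$, and $R>0$.

The function $v(t)=\|V\|\{f<t\}$ is positive for $t>0$. By \eqref{sob},
$v^{1-1/m}\le Cv'$ almost everywhere in $(0,R)$. Hence $v(R/4)\ge R^m/C$.

Let $\lambda=R/D^2$ and $g(x)=f(x)-\lambda|x|^2/2$, so that $g\ge R/2$ on $B$. If
$\phi$ is smooth, nonincreasing, and zero near $[R/2,\infty)$, then the field
$\theta(x)=\phi(g(x))x$ vanishes near $B$. On $X$, it satisfies
\[
\Div_S\theta=m\phi(g)+\phi'(g)\big(\nabla f\cdot Sx-\lambda|Sx|^2\big)
\ge m\phi(g)+\phi'(g)/(4\lambda).
\]
By stationarity, $e^{-4m\lambda t}\|V\|\{g<t\}$ is thus nondecreasing for
$t<R/2$. Since $g\le f$, we obtain
$M\ge e^{m\lambda R}v(R/4)\ge C^{-1}R^m\exp(mR^2/D^2)$, which gives the
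required bound on $R$.
\end{proof}

\section{Sobolev-Poincar\'e inequality}

We construct a strictly superharmonic substitute for the square root of a Riesz
potential (see \ref{lem:potential}) and then prove Theorem \ref{B} (see
\ref{pf:SP}). We identify $\R^n$ with $\R^n\times\{0\}\subset\R^{n+1}$.

\begin{lemma}\label{lem:potential}
Suppose $3\le m\le n$, $\lambda>0$, $\nu$ is a finite sum of point masses in
$\R^n\times[\lambda,\infty)$ with total mass at most $c$, and
$P(x)=\int|x-z|^{-1}\ud\nu\,z$ for $x\in\R^n$.

Then there are smooth maps $T:\R^n\to\R$ and $Z:\R^n\to\R^n$, bounded together
with each of their derivatives, such that, for every $m$ plane $S$,
\begin{gather*}
\sqrt P\le T\le\sqrt{2P},\qquad|\nabla T|\le T/\lambda,\qquad
|Z|\le c,\qquad\Div_SZ\ge T^2,\\
|\nabla T|^2\le-3T\Delta_ST,\qquad T^5\le-Cc^2\Delta_ST .
\end{gather*}
\end{lemma}

\begin{proof}
We assume $\nu\ne0$ and, by homogeneity, $c=1$. For $z\in\spt\nu$ and
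$\tau\ge0$, let $r=|x-z|$, $\alpha=|S\nabla r|^2\le1$, and
$k_\tau=(r+\tau)^{-1}$. Then $\Delta_Sr=(m-\alpha)/r$, and hence
\[
-\Delta_Sk_\tau=\frac{(m-3\alpha)r+(m-\alpha)\tau}{r(r+\tau)^3}
\ge\frac{3|S^\perp\nabla k_\tau|^2}{k_\tau}+\frac{2\tau}{r(r+\tau)^3}.
\]
For $\tau>0$, let $q_\tau=\tau\int(k_0+k_\tau)\ud\nu$, so that
$\tau P\le q_\tau\le2\tau P$. By the Cauchy-Schwarz inequality, and by
integration over $\{r\le\tau\}$, respectively,
\begin{equation}\label{q}
-\Delta_Sq_\tau\ge3|S^\perp\nabla q_\tau|^2/q_\tau,\qquad
-\Delta_Sq_\tau\ge(P-1/\tau)/(4\tau).
\end{equation}
Let $\Phi(q)=(q/(1+q))^{3/4}$. As $\Phi$ and $\Phi^{4/3}$ are concave, we have
$\Phi'\le\Phi/q$ and $-\Phi''\ge\Phi'^2/(3\Phi)$. Therefore
\begin{equation}\label{Phi}
-\Delta_S\Phi(q_\tau)=-\Phi'(q_\tau)\Delta_Sq_\tau-\Phi''(q_\tau)|S\nabla q_\tau|^2
\ge\frac{|\nabla\Phi(q_\tau)|^2}{3\Phi(q_\tau)} .
\end{equation}
Define
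\[
T=\int_0^\infty\Phi(q_\tau)\tau^{-3/2}\ud\tau\Big/
\int_0^\infty\Phi(\tau)\tau^{-3/2}\ud\tau,\qquad Z=\int\nabla r\ud\nu .
\]
A substitution gives $\sqrt P\le T\le\sqrt{2P}$. The $j$-th derivative of
$\Phi(q_\tau)$ is bounded by a multiple of $\lambda^{-j}\Phi(q_\tau)$, uniformly in
$\tau$, and the factor is $1$ if $j=1$. So we may differentiate under the
integral, and $|\nabla T|\le T/\lambda$. From \eqref{Phi} and the Cauchy-Schwarz
inequality, we get $|\nabla T|^2\le-3T\Delta_ST$.

At a fixed point, $2/P\le\tau\le3/P$ implies $2\le q_\tau\le6$ and, by \eqref{q},
$-\Delta_Sq_\tau\ge P^2/24$. Integrating over these $\tau$, we obtain
$-\Delta_ST\ge P^{5/2}/C\ge T^5/C$. Finally, $|Z|\le1$ and
$\Div_SZ\ge2P\ge T^2$.
\end{proof}

\begin{para}[Proof of Theorem \ref{B}]\label{pf:SP}
We assume that $\psi=\|V\|\restrict|\mathbf h(V,\cdot)|^{m-1}$ is finite; then
$\|\delta V\|$ is finite as well. We discard the indices with $\beta_i=0$. Let
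$0<\kappa<1$ be a small number, to be determined by $m$, and let
$\epsilon=\kappa^2$. The numbers $C$ below do not depend on $\kappa$.

Let $D_i$ be the $i$-th summand in the condition on $D$, choose
$a_i\in\spt\beta_i$, and put
\[
K=\epsilon^{-1}\sqrt{\log(e+A/D)},\quad
r_i=D_i+e^{-K^2}\beta_i(\R^n)^{1/(m-1)},\quad\ell_i=162mKr_i .
\]
Then $\sum r_i\le2D$ and $\beta_i(\R^n)\le e^{(m-1)K^2}r_i^{m-1}$. Define
\[
\omega=f_\#\psi+\sum_i\ell_i\boldsymbol\delta_{f(a_i)},\qquad
Y=\{b:\omega[b-t,b+t]>\epsilon t\text{ for some }t>0\}.
\]
The set $Y$ is open, and Vitali's covering lemma gives
$\mathscr L^1(Y)\le10\,\omega(\R)/\epsilon$. This is the asserted bound. It
remains to prove $f_\#\|V\|(\R\setminus Y)=0$.

Let $z_i=(a_i,r_i)\in\R^{n+1}$ and $P(x)=\sum_i\ell_i|x-z_i|^{-1}$. The function
$P$ is $\HH^m$ summable over compact subsets of $m$ dimensional submanifolds of
class $1$. As $V$ is rectifiable, $P$ is finite $\|V\|$ almost everywhere. A Radon
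measure over $\R$ has positive lower $1$ dimensional density almost everywhere
with respect to itself. Hence, for $f_\#\|V\|$ almost all $b$,
\begin{equation}\label{generic}
s^{-m}\int_{\{|f-b|\le s\}}e^{-4P^2}\ud\|V\|\to\infty\quad\text{as }s\to0+ .
\end{equation}
We suppose that some $b\notin Y$ satisfies \eqref{generic} and derive a
contradiction.

\medskip\noindent\emph{Step 1: the weight.}
Replace $f$ by $f-b$, and let $t_i=|f(a_i)|$ and $\beta=\sum\beta_i$. Since
$b\notin Y$,
\begin{equation}\label{good}
\psi\{|f|\le t\}+\sum_{t_i\le t}\ell_i\le\epsilon t\quad\text{for }t>0 .
\end{equation}
In particular, $r_i\le t_i/2$, so $|f|\ge t_i/2$ on $\spt\beta_i$. Consequently,
\begin{equation}\label{betagrowth}
\beta\{|f|\le t\}\le e^{(m-1)K^2}\Big(\sum_{t_i\le2t}r_i\Big)^{m-1}
\le e^{(m-1)K^2}t^{m-1}.
\end{equation}
Choose $s_0>0$ at which the quantity in \eqref{generic} exceeds $2^{m+1}$. As
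$m\ge3$ and $\sum r_i<\infty$, we have
$\sum_{r_i<\lambda}r_i^{m-1}=o(\lambda)$ as $\lambda\to0+$. So we can fix
$0<\lambda\le s_0$ such that $\beta'=\sum_{r_i<\lambda}\beta_i$ has mass at most
$\epsilon\lambda s_0^{m-2}$.

For $t>0$, let $T_t$ and $Z_t$ be given by \ref{lem:potential} for the finite sum
\[
\nu_t=\sum_{r_i\ge\lambda,\ t_i\le t}\ell_i\boldsymbol\delta_{z_i},
\]
with $c$ equal to its mass, which is at most $\epsilon t$. Only finitely many
different measures $\nu_t$ occur. For $y>0$, the kernel $w(y,t)=2y^2(y+t)^{-3}$
satisfies
\[
\int_0^\infty w\ud t=1,\qquad\int_0^\infty tw\ud t=y,\qquad
y|\partial_yw|\le2w .
\]
With all integrals taken over $0<t<\infty$, define
\begin{gather*}
U(x,y)=\int T_t(x)w\ud t,\qquad Z(x,y)=\int Z_t(x)w\ud t,\\
N=y\int|\nabla T_t|w\ud t,\qquad E=-y^2\int(\Delta_ST_t)w\ud t .
\end{gather*}
When applied to $U$ or $Z$, the operators $\nabla$ and $\Div_S$ refer to the
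variable $x$ only. From \ref{lem:potential}, we obtain
\begin{gather}
U^2\le2P,\quad|\nabla U|\le\min\{N/y,U/\lambda\},\quad
y|\partial_yU|\le2U,\quad y^2|\partial_y\nabla U|\le2N,\label{U}\\
|Z|\le\epsilon y,\qquad|\partial_yZ|\le2\epsilon,\qquad\Div_SZ\ge U^2,\label{Z}\\
N^2\le3UE,\qquad U^5\le C\epsilon^2E .\label{E}
\end{gather}
The first part of \eqref{E} is the Cauchy-Schwarz inequality. For the second, use
H\"older's inequality in the form
$U^5\le(\int t^{1/2}w\ud t)^4\int T_t^5t^{-2}w\ud t$ and note
$\int t^{1/2}w\ud t\le y^{1/2}$.

\medskip\noindent\emph{Step 2: the critical scale.}
For $s>0$, let $y_s=(s^2+f^2)^{1/2}$ and
\[
\phi(s)=s\int y_s(x)^{-m-1}\exp\big(-U(x,y_s(x))^4\big)\ud\|V\|\,x .
\]
This function is continuous and tends to $0$ at infinity. Moreover,
$\phi(s_0)>1$ because $U^4\le4P^2$. So there is a largest $s$ with
$\phi(s)=\kappa$, and $s>s_0$. All the conditions above are invariant under
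simultaneous dilation of $x$, $f$, $y$, $t$, $r_i$, $\ell_i$, $\lambda$, and
$s_0$. We may thus assume $s=1$. Then
\[
\phi(R)\le\kappa\ \text{ for }R\ge1,\qquad
\beta'(\R^n)\le\epsilon\lambda\le\epsilon .
\]
From now on $y=y_1(x)\ge1$, functions of $(x,y)$ are evaluated at $(x,y(x))$,
and $S$ is the tangent plane of $V$ at $x$. Note that $y$ is bounded and
$|\nabla y|\le1$ on $\spt\|V\|$. Put
\[
u(x)=U(x,y(x)),\quad\eta=e^{-u^4},\quad H=y|\mathbf h(V,\cdot)|,\quad
\mu=\|V\|\restrict y^{-m-1}.
\]
Summing \eqref{good} and \eqref{betagrowth} over dyadic values of $t$, we find
\begin{equation}\label{data}
\int\eta\ud\mu=\kappa,\quad
\int H^{m-1}\ud\mu=\int y^{-2}\ud\psi\le C\epsilon,\quad
\int y^{-m}\ud\beta\le Ce^{(m-1)K^2}.
\end{equation}
If $r_i\ge\lambda$ and $x\in\spt\beta_i$, then
$T_t(x)^4\ge\ell_i^2/(2r_i^2)$ for $t\ge t_i$, and
$\int_{t_i}^\infty w\ud t=y^2/(y+t_i)^2\ge1/9$. By the choice of $\ell_i$,
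\begin{equation}\label{large}
u^4\ge2mK^2\quad\text{on $\spt\beta_i$ whenever }r_i\ge\lambda .
\end{equation}
Finally, if $X$ is a bounded vector field of class $1$ with bounded derivative,
the first variation formula for $y^{-m}X$ gives
\begin{equation}\label{test}
\int y\Div_SX\ud\mu\le\int(m+H)|X|\ud\mu+\int y^{-m}|X|\ud\beta .
\end{equation}

\medskip\noindent\emph{Step 3: a crude mass bound.}
Take $X=Z/y$. By \eqref{Z}, we have $|X|\le\epsilon$ and
$y\Div_SX\ge u^2-3\epsilon$. Using $1\le e\eta+u^2$ and $H\le1+H^{m-1}$, we infer
from \eqref{data} and \eqref{test} that
\[
\mu(\R^n)\le e\kappa+(m+4)\epsilon\mu(\R^n)+C\epsilon e^{(m-1)K^2}.
\]
For small $\kappa$, this gives $\mu(\R^n)\le Ce^{(m-1)K^2}$. As $K\ge1/\epsilon$,
it follows that
\begin{equation}\label{crude}
K^{5/2}e^{-2mK^2}\mu(\R^n)\le C\epsilon .
\end{equation}

\medskip\noindent\emph{Step 4: a Caccioppoli inequality.}
The function
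\[
G(v)=\big(\max\{e^{-v^4/2}-e^{-mK^2},0\}\big)^2,\qquad v\ge0,
\]
is nonincreasing, of class $1$, and zero for $v^4\ge2mK^2$. We abbreviate $G(u)$
and $G'(u)$ by $G$ and $G'$. Then $G\le\eta\le2G+2e^{-2mK^2}$ and
$|G'|\le4u^3\eta$, and $G'=0$ where $u^4\ge2mK^2$. So \eqref{crude} implies
\begin{equation}\label{tail}
\int u^2|G'|\ud\mu+\int_{\{u>1\}}\eta\ud\mu\le10\int u^5G\ud\mu+C\epsilon .
\end{equation}
Take $X=-yG\nabla U$, so that $|X|\le GN$. With $p=S\nabla U$ and
$\xi=S\nabla y$, we compute, using \eqref{U},
\begin{align*}
y\Div_SX&=GE-yG\,\xi\cdot p-y^2G\,\xi\cdot\partial_y\nabla U
+y^2|G'|\big(|p|^2+(\partial_yU)\,\xi\cdot p\big)\\
&\ge GE-3GN+|G'|\big(y^2|p|^2-2uy|p|\big)\\
&\ge GE-3GN-u^2|G'| .
\end{align*}
By \eqref{large}, only $\beta'$ contributes to the last integral in
\eqref{test}. Its contribution is at most $\epsilon$, because
$y^{-m}|X|\le uG/\lambda\le1/\lambda$. Next, by \eqref{E}, Young's inequality,
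$H^2\le1+H^{m-1}$, and $uG\le\min\{1,G+u^5G\}$, we have
\[
(m+3+H)GN\le\tfrac12GE+C\big(G+u^5G+H^{m-1}\big).
\]
Hence \eqref{data}, \eqref{test}, \eqref{tail}, and \eqref{E} yield
\[
\int GE\ud\mu\le C\kappa+C\int u^5G\ud\mu\le C\kappa+C\epsilon^2\int GE\ud\mu .
\]
These integrals are finite. For small $\kappa$, we conclude
\begin{equation}\label{cacc}
\int GE\ud\mu\le C\kappa .
\end{equation}
Now \eqref{tail} and \eqref{E} give
$\int_{\{u>1\}}\eta\ud\mu\le C\epsilon\le\kappa/2$. By \eqref{data}, it follows
that $\mu\{u\le1\}\ge\kappa/2$.

\medskip\noindent\emph{Step 5: the contradiction.}
At points with $y\ge R\ge1$, we have $y\le y_R\le\sqrt2y$, and thus
$U(x,y_R)\le2u$ by \eqref{U}. Therefore
\[
\kappa\ge\phi(R)\ge2^{-(m+1)/2}e^{-16}R\,\mu\{u\le1,\ y\ge R\}.
\]
With $R=2^{(m+5)/2}e^{16}$, we deduce $\|V\|\{u\le1,\ y\le R\}\ge\kappa/4$.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on
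$[2,\infty)$, and let $\varphi=y^{-m}\chi(u)$. For small $\kappa$, we have
$G\ge1/C$ and $N\le C(1+E)$ on $\{u\le2\}$. By \eqref{U}, almost everywhere,
\[
|\nabla\varphi|+\varphi|\mathbf h(V,\cdot)|\le Cy^{-m-1}G\,(1+E+H^{m-1}).
\]
Moreover, $\int\varphi\ud\beta\le\beta'(\R^n)\le\epsilon$ by \eqref{large}. Thus
\eqref{sob}, \eqref{data}, and \eqref{cacc} give
\[
R^{-m}(\kappa/4)^{1-1/m}\le C\kappa .
\]
As $R$ and $C$ depend only on $m$, this is false for small $\kappa$.\qed
\end{para}

\section{Examples}

Here we prove Theorem \ref{D}. We construct a geodesic net in an orbit space (see
\ref{setting} and \ref{lem:net}), turn it into a minimal hypersurface (see
\ref{towers} and \ref{lem:glue}), and connect the boundary components (see
\ref{pf:example}).

\begin{para}\label{setting}
Suppose $m\ge3$ and $Q=(0,\infty)^2$. On $Q$ and on $Q\times\R/2\pi\Z$,
respectively, consider the metrics
\[
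g=\Lambda^2p_1^2p_2^{2m-4}|\mathrm dp|^2,\qquad
\bar g=\Lambda p_2^{m-2}\big(|\mathrm dp|^2+p_1^2\,\mathrm d\vartheta^2\big),
\]
where $\Lambda>0$. A surface $\Sigma\subset Q\times\R/2\pi\Z$ \emph{generates} the
hypersurface
\[
\{(p_1e^{i\vartheta},p_2\xi):(p,\vartheta)\in\Sigma,\ \xi\in\mathbf S^{m-2}\}
\subset\mathbf C\times\R^{m-1}=\R^{m+1}.
\]
Its measure is a constant multiple of the $\bar g$ area of $\Sigma$, so it is
minimal if and only if $\Sigma$ is. Likewise, the $\bar g$ area of the cylinder
over a curve in $Q$ is $2\pi$ times the $g$ length of the curve. Cylinders over
geodesics are therefore minimal.

Let $r$ be the $g$ distance from $(1,1)$ and $O=\{r\le10\}$. We fix $\Lambda$,
depending on $m$, so large that $\{r<20\}$ is strongly convex and nearly
Euclidean. In particular, $r^2$ is strictly convex there, and the circles
$\{r=c\}$ with $1/2\le c\le3$ have curvature between $1/4$ and $3$.

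A \emph{net} is a finite connected graph embedded in $O$ with geodesic edges. Its
vertices are \emph{ends}, which have valence $1$ and lie on $\partial O$, and at
least one \emph{node}; nodes are interior and have valence $4$ or $6$. The
\emph{force} at a vertex is the sum of the unit vectors pointing into its edges.
The net is \emph{balanced} if the forces at all nodes vanish. Moving all vertices
slightly, with the ends allowed to leave $\partial O$, we obtain a smooth map from
their positions to the forces at the nodes. The net is \emph{flexible} if this map
is a submersion at the given positions.
\end{para}

\begin{lemma}\label{lem:net}
For all small $\epsilon>0$, there is a balanced flexible net with at most
$\exp(C\epsilon^{-2})$ ends such that, for the path metric of the net, any two ends
have distance at most $C$, and some point $p_0$ has distance at least
$1/(10\epsilon)$ from every end.
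\end{lemma}

\begin{proof}
Along a unit speed geodesic, define the \emph{inclination}
$\alpha\in[-\pi/2,\pi/2]$ by $r'=\sin\alpha$. Then $\alpha'=\kappa\cos\alpha$, where
$\kappa$ is the curvature of the level circle of $r$. Suppose a geodesic ray
starts in $\{1\le r\le2\}$ with inclination $|\alpha_0|\le7\epsilon$, and we follow
it until its inclination is $\beta_1$, where $|\beta_1-9\epsilon|\le\epsilon^2$.
This takes length $O(\epsilon)$. With $\kappa_0$ the initial value of $\kappa$,
the function $r$ increases by
\begin{equation}\label{gain}
\int_{\alpha_0}^{\beta_1}\frac{\tan\alpha}\kappa\ud\alpha
=\frac{\beta_1^2-\alpha_0^2}{2\kappa_0}+O(\epsilon^3)\ge\epsilon^2 .
\end{equation}

\emph{Construction.} Draw three chords of $O$, tangent to $\{r=3\}$, which form a
nearly equilateral triangle. Choose $p_0$ with $r(p_0)=1$ and start with the two
rays from $p_0$ tangent to $\{r=1\}$. Treat the rays one at a time, following each
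to a point with inclination $\beta_1$ as above. If $r\ge2$ there, prolong the ray
to $\partial O$.

Otherwise, stop the ray at that point and let it branch as follows. Identify the
tangent plane isometrically with $\mathbf C$ so that $\operatorname{grad}r=i$ and
the ray arrives with velocity $e^{i\beta_1}$. Choose $\beta_2$ and $\beta_3$ within
$\epsilon^2$ of $-\epsilon$ and $-2\epsilon$, respectively. Let
$\phi=\arg\sum_{j=1}^3e^{i\beta_j}=2\epsilon+O(\epsilon^2)$, and start five new
rays in the directions
\[
-e^{i\beta_2},\quad-e^{i\beta_3},\quad
e^{i(2\phi-\beta_1)},\quad e^{i(2\phi-\beta_2)},\quad e^{i(2\phi-\beta_3)}.
\]
Up to $O(\epsilon^2)$, their inclinations are $\epsilon$, $2\epsilon$,
$-5\epsilon$, $5\epsilon$, and $6\epsilon$. The force at the branch point
vanishes because $\sum_je^{i(2\phi-\beta_j)}=\sum_je^{i\beta_j}$.

We keep all chords involved in general position: no two of them meet on
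$\partial O$, and no three have a common point, except for the six chords through a
branch point. To do so, choose $p_0$ generically and each branch point off all
other chords present. Each of the five new directions then has to avoid finitely
many values. This holds for almost all $(\beta_2,\beta_3)$, as each direction is a
submersive function of this pair.

By \eqref{gain}, there are at most $\epsilon^{-2}$ generations of branch points.
Declaring every crossing of two drawn segments to be a node of valence $4$, we
obtain a balanced net with at most $\exp(C\epsilon^{-2})$ ends. Each prolonged ray
crosses the triangle, so any two ends have distance at most $C$. In $\{r<2\}$, all
edges satisfy $|\alpha|\le10\epsilon$. A path from $p_0$ to an end thus has length
at least $1/(10\epsilon)$.

\emph{Flexibility.} The forces at all vertices form the negative gradient of the
total length, so their covariant derivative is self-adjoint. It maps a
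displacement $\xi=(\xi_v)$ of the vertices to $(\sum_{e\ni v}J_e'(v))_v$. Here
$J_e$ is the normal Jacobi field along $e$ whose boundary values are the normal
parts of $\xi$, and it is differentiated away from $v$. If the net were not
flexible, there would hence be $\xi\ne0$, vanishing at the ends, with
\[
\sum_{e\ni v}J_e'(v)=0\quad\text{at every vertex $v$, including the ends}.
\]
We show by descending induction on $r(v)$ that $\xi_v=0$ and $J_e=0$ for all
$e\ni v$. At an end, $J_e(v)=J_e'(v)=0$, so $J_e=0$. At a node, call an edge
\emph{descending} if its initial inclination is negative. Both at crossings and at
branch points, there are at most two descending edges, their directions are
linearly independent, and the directions of the other edges span the plane. The
other edges lead to vertices with larger $r$, so their Jacobi fields vanish, and
thus $\xi_v=0$. The displayed equation now forces $J_e'(v)=0$, and hence $J_e=0$,
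on the descending edges too. So $\xi=0$, a contradiction.
\end{proof}

\begin{para}[Saddle towers]\label{towers}
Suppose $2j\in\{4,6\}$ distinct horizontal unit vectors in $\R^3$ have sum zero.
H.~Karcher \cite{Kar} constructed a properly embedded minimal surface with the
following properties; see also \cite[\S2]{CT}. It is vertically periodic and meets
a horizontal plane of symmetry orthogonally. Its quotient by the period is
conformally a sphere with $2j$ punctures. The ends of the quotient, called
\emph{wings}, converge exponentially, with all derivatives, to vertical flat
half-cylinders in the given directions.

The Gauss map $\nu$ extends to the sphere and has degree $j-1\le2$. It has at most
two branch values, which thus lie on a great circle. For such maps the nullity
equals $3$, by S.~Montiel and A.~Ros \cite[Corollary 15]{MR}. This means that every
bounded Jacobi field on the quotient has the form $\langle c,\nu\rangle$ with
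$c\in\R^3$. If the field is even under the reflection, then $c$ is horizontal.
\end{para}

\begin{lemma}\label{lem:glue}
Suppose $\mathcal N$ is a balanced flexible net.

Then there are compact connected smooth embedded $\bar g$ minimal surfaces
$\Sigma_k\subset Q\times\R/2\pi\Z$, for all large integers $k$, with the following
properties.
\begin{enumerate}
\item Their projections to $Q$ converge to $\mathcal N$ in Hausdorff distance.
\item The boundary of $\Sigma_k$ consists of one circle $\{p\}\times\R/2\pi\Z$
for each end, where $p$ converges to that end.
\item If two ends have distance $l$ in $\mathcal N$, then their circles are joined
in $\Sigma_k$ by a path of length at most $Cl$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, the bounds implicit in $O(\cdot)$ may depend on $\mathcal N$. By
flexibility, there is a smooth family of perturbed nets $\mathcal N_\zeta$, with
$\mathcal N_0=\mathcal N$, whose force at the node $v(\zeta)$ equals
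$\zeta_v\in\R^2$, for all small $\zeta=(\zeta_v)$. We work in
$Q\times\R/(2\pi/k)\Z$ with the metric $k^2\bar g$, and let
$\tau=k\vartheta\in\R/2\pi\Z$. All objects will be invariant under
$\tau\mapsto-\tau$ and continuous in $\zeta$.

\emph{Step 1: the approximate surface.} Near a node, use the coordinates
$(k(p-v(\zeta)),\tau)$. As $(k,\zeta)\to(\infty,0)$, the metric converges in them,
locally smoothly, to a constant metric. For this metric, let $\mathcal T_v$ be the
saddle tower with period $2\pi$ in $\tau$ whose wings have the directions of the
edges of $\mathcal N$ at $v$. Each wing is asymptotic to the cylinder over a
half-line with some initial point $a\in\R^2$. Replace the corresponding endpoint
$v(\zeta)$ of that edge by $v(\zeta)+a/k$, and join the new endpoints by geodesics.

Near each of these geodesics, take geodesic polar coordinates centred on its
prolongation, at distance $1$ from it. Rescale them affinely to coordinates
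$(t,w)$ of size comparable to $k$, in which the geodesic is
$\{w=0,\ 0\le t\le k\}$. In the coordinates $(t,w,\tau)$, the metric is diagonal,
its coefficients are smooth positive functions of $(t/k,w/k)$, and the surfaces
$\{w=\mathrm{const}\}$ are minimal. Near a node, the change to the node coordinates
converges to an affine map.

In the limit coordinates, a wing is a graph $w=W(t,\tau)$ beyond a large fixed
distance from its node. Cut $W$ off between the distances $k/4$ and $k/3$. On each
edge, let $W_0$ be the sum of these one or two functions. The graphs of the $W_0$
and the compact \emph{cores} of the towers differ on fixed overlaps by $o(1)$ as
$(k,\zeta)\to(\infty,0)$. Interpolating there, we obtain an embedded surface
$\Sigma$. For fixed $k$, its underlying manifold does not depend on $\zeta$.

On each edge, let $\omega$ be the sum of $e^{-\gamma t}$ and $e^{-\gamma(k-t)}$,
omitting a summand that belongs to an end. Extend $\omega$ to the cores as a
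smooth function, bounded with its derivatives and bounded away from zero there. We
fix $\gamma>0$ so small that $W_0$ and its derivatives are $O(\omega^2)$.

Choose a vector field $Y$ near $\Sigma$ which is transversal to $\Sigma$, equals
$\pm\partial_w$ along the edges, and converges near each core to a field
transversal to the tower. The signs can be chosen consistently: as all nodes have
even valence, the faces of the net in $O$ can be coloured alternately with two
colours. For a small function $u$ on $\Sigma$, let $\Sigma(u)$ result from flowing
along $Y$ for the time $u$, and let $H(u)$ be its scalar mean curvature.

As constants are solutions, the mean curvature of a graph $w=W$ has the form
$a^{ij}\partial_{ij}W+b^i\partial_iW$. The coefficients depend on
$(t,W,\nabla W)$, and $b^i=O(1/k)$. Applying the mean value formula to the
coefficients, and patching with the cores by a partition of unity, we write
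\[
H(u)=H(0)+L_uu .
\]
Here $L_u$ is linear and uniformly elliptic, its coefficients are uniformly smooth
functions of the point and of $(u,\nabla u)$, and $L_0$ is the linearisation of
$H$ at $0$. On the edges,
\[
L_u=\mathcal A_u+\mathcal B_u,\qquad
\mathcal A_u=a^{ij}\partial_{ij}+b^i\partial_i,
\]
where $\mathcal B_u$ is an operator of order at most one with coefficients
$O(\omega^2)$.

We use uniformly local H\"older norms, and put
$\|F\|_*=\|F/\omega\|_{C^{0,1/2}}$. The function $H(0)$ and its derivatives are
$O(\omega^2)$, and they tend to zero on compact parts of the towers. Hence
$\|H(0)\|_*\to0$ as $(k,\zeta)\to(\infty,0)$.

\emph{Step 2: the linear problem.} Let $\nu_v$ be the unit normal of
$\mathcal T_v$ on the side of $Y$. Fix a nonzero smooth function $\chi_v\ge0$ with
support in its core. Using the metric of the tower and the limit of $Y$, consider
the following problem for a function $u$ and horizontal vectors $c=(c_v)$:
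\begin{equation}\label{lin}
\begin{gathered}
L_{\bar u}u=F+\sum_v\chi_v\langle c_v,\nu_v\rangle,\qquad u|_{\partial\Sigma}=0,\\
\int_{\mathcal T_v}\chi_vu\langle Y,\nu_v\rangle\langle c',\nu_v\rangle=0
\quad\text{for all $v$ and all horizontal }c' .
\end{gathered}
\end{equation}
We claim that, if $1/k$, $|\zeta|$, and $\|\bar u\|_{C^{1,1/2}}$ are small, it has
a unique solution, and that $\|u\|_{C^{2,1/2}}+|c|=O(\|F\|_*)$.

The problem has Fredholm index zero, so it suffices to prove the estimate. Suppose
it fails. By Schauder estimates, there is then a sequence along which $1/k$,
$\zeta$, $\|\bar u\|_{C^{1,1/2}}$, and $\|F\|_*$ tend to zero, while
$\sup|u|+|c|=1$ and $u$ is bounded in $C^{2,1/2}$.

On $\mathcal T_v$, a subsequence of $u\langle Y,\nu_v\rangle$ converges to a bounded
function $z$ with $Jz=\chi_v\langle c_v,\nu_v\rangle$, where $J$ is the Jacobi
operator and $c_v$ denotes the limit. The function $z$ extends smoothly over the
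punctures. Multiplying by the Jacobi field $\langle c_v,\nu_v\rangle$ and
integrating by parts on the sphere, we get
$\int\chi_v\langle c_v,\nu_v\rangle^2=0$. As the Gauss map is open, $c_v=0$. By
\ref{towers} and the last condition in \eqref{lin}, it follows that $z=0$.

Thus $c\to0$, and $u\to0$ on compact parts of the towers. Fix a large $T$ and
consider the part of an edge at $t$-distance at least $T$ from its nodes. There,
\[
|\mathcal A_{\bar u}u|\le\big(o(1)+O(e^{-\gamma T})\big)\omega,\qquad
\mathcal A_{\bar u}\omega\ge c_0\omega
\]
for some $c_0>0$ and all large $k$. The boundary values of $u$ on this part tend to
zero. By the maximum principle, $\sup|u|\le o(1)+O(e^{-\gamma T})$. For large $T$,
this contradicts the normalisation, and the claim follows.

\emph{Step 3: the fixed point.} Fix a small $\rho_1>0$. Choose $\rho>0$ so small
that, for $1/k\le\rho$, $|\zeta|\le\rho$, and $\|\bar u\|_{C^{1,1/2}}\le\rho_1$, the
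solution of \eqref{lin} with $F=-H(0)$ has norm at most $\rho_1$ in both
$C^{1,1/2}$ and $C^{2,1/2}$. Let $\Pi$ be the nearest point projection onto the
ball $\{|\zeta|\le\rho\}$. For fixed $k$, the map
\[
(\bar u,\zeta)\mapsto(u,\Pi(\zeta-c))
\]
is a continuous compact self-map of a closed bounded convex set. By Schauder's
theorem, it has a fixed point $(u,\zeta)$. At this point,
\[
H(u)=-\lambda\sum_v\chi_v\langle\zeta_v,\nu_v\rangle,\qquad
\text{where $\lambda\ge0$, and $\lambda=0$ if $|\zeta|<\rho$}.
\]

\emph{Step 4: balancing.} We show that $\zeta\to0$ at these fixed points as
$k\to\infty$. Pass to a subsequence with $\zeta\to\zeta^*$. On the edges,
$\nabla(W_0\pm u)$ tends to zero uniformly as the distance from both endpoints tends
to infinity. Indeed, any limit of translates is a bounded entire minimal graph for a
constant metric, and so it is constant by Bernstein's theorem.

Using fixed cutoff functions, choose vector fields $\theta_0$ on $Q$ which equal
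$\zeta_v$ near each node $v$ and vanish near the ends. Let $\theta=\theta_0/k$. In
the node coordinates, $\theta$ is the constant vector $\zeta_v$. If $\nu$ is the
unit normal of $\Sigma(u)$, the divergence theorem gives
\[
\int_{\Sigma(u)}\Div_{\Sigma(u)}\theta
=\lambda\sum_v\int_{\Sigma(u)}\chi_v\langle\zeta_v,\nu_v\rangle
\langle\zeta_v,\nu\rangle\ge0 .
\]
The inequality holds for small $\rho_1$ and $\rho$, because each summand is a small
perturbation of the positive definite quadratic form
$\int\chi_v\langle\zeta_v,\nu_v\rangle^2$.

On the left side, parts of bounded size contribute $O(1/k)$. By the decay of the
slopes and \ref{setting}, the left side thus converges to $2\pi$ times the first
variation of the length of $\mathcal N_{\zeta^*}$ along the limit of $\theta_0$.
This number is $-2\pi\sum_vg(\zeta_v^*,\zeta_v^*)$. Hence $\zeta^*=0$, and so
$\lambda=0$ for large $k$.

The surface $\Sigma(u)$ is therefore minimal and smooth. It is embedded for small
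$\rho_1$, since the cores are embedded and distinct wings diverge. Let $\Sigma_k$ be
its preimage in $Q\times\R/2\pi\Z$. The first two properties hold by construction.
For the third, follow the curves $\{\tau=0\}$ along the edges, join them within the
cores, and lift the resulting path. The cores are connected and have intrinsic
diameter $O(1/k)$ for $\bar g$, which gives the bound on the length. Lifting paths
also joins each point of $\Sigma_k$ to a boundary circle, so $\Sigma_k$ is connected.
\end{proof}

\begin{para}[Proof of Theorem \ref{D}]\label{pf:example}
Apply \ref{lem:glue} to the net of \ref{lem:net}, and let $M'$ be the hypersurface
generated by $\Sigma_k$ for large $k$. It is compact, connected, embedded, and
minimal. Its boundary components $B_0,\ldots,B_N$ are products of a circle and an
$m-2$ dimensional sphere with radii between $1/C$ and $C$. We have
$N\le\exp(C\epsilon^{-2})$, and any two components are joined in $M'$ by a path of
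length at most $C$.

Choose points $x\in M'$ whose projections to $Q$ converge to $p_0$ as
$k\to\infty$. For large $k$, the distance in $M'$ from $x$ to $\partial M'$ is at
least $1/(C\epsilon)$. Otherwise, a subsequence of the projections of connecting
paths would converge to a path in the net from $p_0$ to an end that is shorter than
$1/(10\epsilon)$.

As $m\ge3$, general position provides pairwise disjoint smooth embedded arcs in
$M'$ from $B_0$ to $B_1,\ldots,B_N$. They have length at most $C$ and meet
$\partial M'$ only at their endpoints, orthogonally. For small $\epsilon$, they
avoid $x$. Remove very thin tubular neighbourhoods of these arcs, round the
corners, and call the result $M$. It is connected, since the arcs have codimension
at least $2$. It contains $x$ and points of $\partial M'$, so its geodesic diameter
is at least $1/(C\epsilon)$.

The boundary $\partial M$ arises from the $B_j$ by deleting small balls and
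attaching thin tubes of length at most $C$ between $B_0$ and each other $B_j$. It
is thus connected, its geodesic diameter lies between $1/C$ and $C$, and its
measure is at most $\exp(C\epsilon^{-2})$. It remains to rescale and to take
$\epsilon=1/(CL)$ with $C$ large.\qed
\end{para}

\section{Geodesic diameter}

We deduce Theorem \ref{C} and the Corollary from Theorem \ref{B} by the method of
\cite[3.1, 7.4, 7.12]{MS}, and then compare them with \cite[7.4]{MS}.

\begin{para}[Proof of Theorem \ref{C}]\label{pf:diam}
Let $f$ be as in \eqref{char} with $X=\spt\|V\|$. For $a,x\in X$, both $|a-x|$
and $|f(a)-f(x)|$ are at most $\sigma(a,x)$. So Theorem \ref{B} applies and yields
a set $Y$. At $\mathscr L^1$ almost every $b\notin Y$, the measure $f_\#\|V\|$ has
$1$ dimensional density zero. For such $b$, approximating the characteristic
function of $E=\{f>b\}$ by smooth functions of $f$ shows that
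\[
\delta(V\restrict E\times\mathbf G(n,m))=(\delta V)\restrict E .
\]
By indecomposability, almost every $b$ between $\inf f[X]$ and $\sup f[X]$ must
therefore belong to $Y$. Hence $\diam f[X]\le\mathscr L^1(Y)$, and \eqref{char}
gives the conclusion.\qed
\end{para}

\begin{para}[Proof of the Corollary]\label{pf:imm}
If $F$ is an embedding, the associated varifold is indecomposable of type
$\mathscr D(\R^n,\R)$ by \cite[7.9]{MS2}. Theorem \ref{C} then applies with
$\beta_i=\HH^{m-1}\restrict F[B_i]$. In general, choose an embedding $\iota$ of
class $2$ of $M$ into a Euclidean space. Apply the first case to $(F,t\iota)$ and
let $t\to0+$. All quantities converge, and $\Gamma$ does not depend on the ambient
dimension.\qed
\end{para}

\begin{remark}\label{rem:old}
For $m\ge3$, the boundary in \cite[7.4]{MS} is an $m-1$ dimensional varifold $W$ of
finite mass, with density at least $1$ almost everywhere, such that $\|\delta W\|$
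is a Radon measure and
$\|\delta V\|\le\|V\|\restrict|\mathbf h(V,\cdot)|+\|W\|$. If $m=3$, its boundary
term is $I(W)=\|\delta W\|(\R^n)$. If $m>3$, it is
$I(W)=\int|\mathbf h(W,\cdot)|^{m-2}\ud\|W\|$, and $\|\delta W\|$ is assumed
absolutely continuous with respect to $\|W\|$.

Suppose $\spt\|W\|\subset\spt\|V\|$. By \cite[6.12]{Men}, $W$ splits into countably
many indecomposable components $W_i$, for which $\sum\|W_i\|=\|W\|$ and
$\sum I(W_i)=I(W)$. The geodesic diameter of $\spt\|W_i\|$ is at most $CI(W_i)$, by
\cite[7.4]{MS} in dimension $m-1$ with zero boundary varifold. Also
$\|W_i\|(\R^n)^{1/(m-1)}\le CI(W_i)$, by \eqref{sob} and H\"older's inequality.
Since $D\sqrt{\log(e+A/D)}\le D+A$, Theorem \ref{C} with $\beta_i=\|W_i\|$ recovers
the estimate of \cite[7.4]{MS}.
\end{remark}

\begin{remark}\label{rem:support}
The inclusion $\spt\|W\|\subset\spt\|V\|$ is not listed in the version of
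\cite[7.4]{MS} that we consulted. Its proof, however, uses the bound
$|\nabla f|\le1$ along $W$, and the inclusion cannot be omitted. To see this, let
$m=n=3$, and let $W$ be the sum of the $3(N+1)$ unit squares which cut $[0,1]^3$
into $N^3$ equal cubes. Let $V$ be a winding corridor of such cubes which runs
through every second row of every second layer. Then $\mathbf h(V,\cdot)=0$,
$\|\delta V\|\le\|W\|$, and $I(W)\le12(N+1)$, whereas the geodesic diameter of the
corridor is of order $N^2$.
\end{remark}

\section{Plateau problems}

\begin{para}[Proof of Theorem \ref{A}]\label{pf:plateau}
We assume $X\ne\varnothing$. Let $V$ be the rectifiable varifold with weight $\|S\|$
or $\HH^m\restrict E$, respectively. Then $B\subset X$, the varifold $V$ is
stationary in $\R^n\setminus B$, its density is at least $1$ almost everywhere, and
\[
\|V\|(\R^n)\le\HH^{m-1}(B)\diam(B)/m\le D\,\HH^{m-1}(B).
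\]
For currents, this follows from minimality and comparison with a cone over
$\partial S$. For sets, these facts and the rectifiability of $E$ are derived in
\cite[8.22]{MS} from results of F.~Almgren and C.~Labourie. Applying
\ref{thm:special} to the restriction of $V$ to $\R^n\setminus B$, we obtain the
first inequality.

Its right side is at most $C(D+\HH^{m-1}(B)^{1/(m-1)})$. Both summands are bounded
by $C\int_B|\mathbf h(B,\cdot)|^{m-2}\ud\HH^{m-1}$. This is clear if $m=2$. If
$m\ge3$, it follows from \cite[Theorem 1.1]{Top08} for the first summand, and from
\eqref{sob} and H\"older's inequality for the second.\qed
\end{para}

\end{document}
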